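# Minimax Norm Estimation in Sparse Additive Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $L_1$ norm of a univariate regression function is almost as hard to estimate as the function itself, whereas its $L_2$ norm can be estimated at the signal detection rate. We show that this gap closes in high dimension. For sparse additive models with a periodic kernel and arbitrary eigenvalues, we determine the nonasymptotic minimax rate for the $L_r$ norm, up to constants for $1\le r\le 2$ and, under a mild decay condition, up to logarithms for every $r>2$. For non-even $r$ there is a phase transition. Once an effective number of components exceeds the resolution of a single component, the $L_1$ norm and all Lipschitz integral functionals are estimable at exactly the detection rate. Slightly beyond the transition, so is the entire distribution of the regression function in Wasserstein distance. For Sobolev components without sparsity, consistency requires only the square root of the sample size needed to estimate the function.

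## 1 Introduction

Many questions about a regression function $f$ concern only the distribution of its values. The explained variance is $\|f\|_2^2$. For labels $\pm1$, the Bayes error is $(1-\|f\|_1)/2$. If $f$ is a treatment effect, the gain from treating exactly those who benefit is $\int f_+$. In high dimension $f$ is expensive to learn, and one would like to know whether such summaries are cheaper.

We study this question in the Gaussian white noise model
$$dY_x=f(x)\,dx+n^{-1/2}dB_x,\qquad x\in[0,1]^p,$$
with a sparse additive signal $f(x)=\sum_{j\in S}f_j(x_j)$, $|S|\le s$. The components lie in the unit ball of a reproducing kernel Hilbert space (RKHS). Raskutti, Wainwright and Yu [16] found the rate for estimating $f$. Following Ingster and Lepski [6] and Gayraud and Ingster [4], Kotekal and Gao [9] found the rate for testing $f\equiv0$. They asked for the rate of estimating $\|f\|_r$, and in particular what becomes of the difference between even and odd $r$.

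That difference was discovered for $p=1$ by Lepski, Nemirovski and Spokoiny [12]. With smoothness $\alpha$, the $L_2$ norm is estimable at the detection rate $n^{-2\alpha/(4\alpha+1)}$. For non-even $r$, only a logarithm can be gained over the rate $n^{-\alpha/(2\alpha+1)}$ for $f$. Han, Jiao and Mukherjee [5] obtained the exact rate $(n\log n)^{-\alpha/(2\alpha+1)}$ on Besov balls with finite integrability index at least $r$. Cai and Low [2] and Collier, Comminges and Tsybakov [3] likewise found only logarithmic gains for dense and sparse normal means. In these problems the functional is a sum of pieces observed with independent noise. An additive model has no such decomposition, since $|\sum_jf_j|$ couples all the components.

Gains of a different kind are known in linear models. Explained variance can be estimated from about $\sqrt p$ samples [7]. So can the optimal policy value, for Gaussian covariates [8] and, at a cost exponential in the inverse accuracy, for more general known covariate laws [11]. We know of no earlier minimax rates for nonsmooth functionals in high-dimensional additive models.

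We make three contributions. First, we determine the minimax rate for $\|f\|_r$, $1\le r\le2$, for all $n,p,s$ and all eigenvalue sequences (Theorems 1 and 2). It reduces to the rate of [9] when $r=2$, and to the rate of [5] for one Sobolev component when $r<2$. In between, the gain over estimating $f$ is polynomial in $s$.

Second, we find the rate for every $r>2$ up to logarithms (Theorem 3). This shows when the parity of $r$ matters.

Finally, we estimate the whole distribution of the values of $f$ at the $L_1$ rate up to a logarithm, and at exactly the detection rate in high dimension (Theorem 4).

### 1.1 Notation

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, constants depend only on $r$. Minimum and maximum are $\wedge$ and $\vee$, and $[p]=\{1,\dots,p\}$. Norms $\|\cdot\|_r$ refer to Lebesgue measure on the relevant unit cube. "Even" means an even integer.

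### 1.2 Setup

Let $\psi_{2k-1}(t)=\sqrt2\cos2\pi kt$ and $\psi_{2k}(t)=\sqrt2\sin2\pi kt$. These are the nonconstant eigenfunctions of any stationary kernel on the circle. Let $1=\mu_1\ge\mu_2\ge\cdots$ be any sequence tending to zero. For positive integers $n$ and $s\le p$, the parameter space of [9] is
$$\mathcal F_s=\Big\{f=\sum_{j\le p}\sum_{k\ge1}\theta_{k,j}\psi_k(x_j):\ \text{at most $s$ columns $\theta_{\cdot,j}$ are nonzero},\ \max_j\sum_k\frac{\theta_{k,j}^2}{\mu_k}\le1\Big\}.$$
The independent variables $X_{k,j}=\int\psi_k(x_j)\,dY_x\sim N(\theta_{k,j},1/n)$ are sufficient. The object of study is
$$\mathcal R_r=\inf_{\hat T}\sup_{f\in\mathcal F_s}E_f\big|\hat T-\|f\|_r\big|.$$
Our estimators use auxiliary randomness, which can be averaged out because the loss is convex.

## 2 Minimax rates

### 2.1 Two naive guesses

The univariate theory suggests that $\|f\|_1$ is as hard as $f$, up to logarithms. The central limit theorem suggests the opposite: if $\|f\|_1\approx\sqrt{2/\pi}\,\|f\|_2$, the detection rate should be attainable.

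Neither guess holds in general. The central limit theorem fails when each component lives on a set of measure about $1/s$, for then the values of $f$ have a compound Poisson law. But at resolution $1/\nu$ such a signal has only about $\nu$ bumps in total, instead of $s\nu$. The price of nonsmoothness should therefore be about $\nu/n$ in squared error, with no factor $s$. When $s$ is large, this falls below the price of detection.

### 2.2 Preliminaries

Put $L=\log(1+p/s^2)$ and $q=s^2L$. We call $q$ the effective number of components. It satisfies $s\log2\le q\le p$. Define
$$\ell(\nu)=\log\Big(e+\frac\nu s\Big)\wedge\Big\{\log\Big(e+\frac\nu p\Big)+\Big(\frac\nu{s^2}\Big)^{1/3}\Big\},$$
$$\Lambda_0(\nu)=sL+\sqrt{q\nu},\qquad\Lambda_1(\nu)=\Lambda_0(\nu)+\frac{\nu}{\ell(\nu)}.$$
For a positive function $\Lambda$, let $\Gamma[\Lambda]=\max_{\nu\ge1}\{s\mu_\nu\wedge\Lambda(\nu)/n\}$. Note that $\Gamma[\Lambda+\Lambda']\asymp\Gamma[\Lambda]+\Gamma[\Lambda']$. Set
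$$\varepsilon^2=\Gamma[\Lambda_0],\qquad\rho^2=\Gamma[\Lambda_1]\asymp\varepsilon^2+\max_{\nu\ge1}\Big\{s\mu_\nu\wedge\frac{\nu}{n\ell(\nu)}\Big\}.$$
Up to constants, $\varepsilon$ is the minimax separation rate of [9]. Our main result is
$$\boxed{\ \mathcal R_2\asymp\varepsilon,\qquad\mathcal R_r\asymp\rho\quad\text{for }1\le r<2.\ }$$

The following lemma is immediate from the definition of $\Gamma$.

**Lemma 1.** *Let $\nu_\Lambda$ be the least $\nu\ge0$ with $s\mu_{\nu+1}\le\Lambda(\nu+1)/n$. Then $s\mu_{\nu_\Lambda+1}\le\Gamma[\Lambda]$. If $\nu_\Lambda\ge1$, then also $\Lambda(\nu_\Lambda)/n\le s\mu_{\nu_\Lambda}\wedge\Gamma[\Lambda]$.*

Throughout, $w$ is a fixed even Schwartz probability density whose Fourier transform is nonnegative and supported in $[-1,1]$. To obtain one, square and normalize the inverse transform of an even, nonnegative, smooth bump on $[-\frac12,\frac12]$. Integration by parts gives, for every $a>0$,
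$$|w^{(m)}(v)|\le C_a2^m(1+|v|)^{-a},\qquad m\ge0.\tag{1}$$
Let $V$ have density $w$, and put $\sigma^2=EV^2$.

### 2.3 Lower bound

**Theorem 1.** *For every $r\ge1$, $\mathcal R_r\gtrsim\varepsilon$. If $r$ is not even, then $\mathcal R_r\gtrsim\rho$.*

The first bound uses the random sign priors of [9]. For the second, we build two compound Poisson signals whose bump heights have densities close to $(1\pm\cos2u)w(u)$. The difference of these densities has no low frequencies, so Gaussian noise erases it; this device is familiar from deconvolution lower bounds such as [1]. Their $r$th absolute moments differ precisely when $r$ is not even. The cube root in $\ell$ appears when the support $S$ is hidden as well.

### 2.4 Upper bound

Adding and subtracting independent noise gives two independent copies $X',X''$ of the data, each with variance $\tau=2/n$ [14].

#### 2.4.1 Screening

For $J\subset[p]$ and $\nu\ge1$, let $\Pi$ be the orthogonal projection with kernel
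$$K(x,y)=\sum_{j\in J}\kappa(x_j,y_j),\qquad\kappa(t,t')=\sum_{k\le\nu}\psi_k(t)\psi_k(t').$$
Put $N=|J|\vee1$ and
$$D=D(N)=\frac{2\nu}{\log(1+\sqrt{\nu/N})}.$$

**Lemma 2.** *For each $\nu\ge1$ there are two rules for choosing $J$ from $X'$ such that, for all $f\in\mathcal F_s$, respectively:*

*(a) $EN\lesssim q$ and $E\|f-\Pi f\|_2^2\lesssim s\mu_{\nu+1}+\Lambda_0(\nu)/n$;*

*(b) $ED\lesssim\Lambda_1(\nu)$ and $E\|f-\Pi f\|_2^2\lesssim s\mu_{\nu+1}+\Lambda_1(\nu)/n$.*

#### 2.4.2 Unbiased estimation

Condition on $X'$. Suppose we observe $\hat g=g+\xi$, where $g$ is bounded and $\xi$ is a centered Gaussian field with covariance $\tau K$. The copy $X''$ provides this with $g=\Pi f$.

Call an entire function $G$, real on $\mathbb R$, admissible if $|G^{(m)}|\le C_I^{m+1}$ for all $m$ on each bounded real interval $I$. Following [12], with $Z\sim N(0,1)$, set
$$\hat I_G=\int E_Z\,G\Big(\hat g(x)+iZ\sqrt{\tau K(x,x)}\Big)dx.$$

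**Lemma 3.** *For admissible $G$, $E\hat I_G=\int G(g)$ and*
$$\operatorname{Var}\hat I_G=\sum_{m\ge1}\frac{\tau^m}{m!}\iint G^{(m)}(g(x))\,G^{(m)}(g(y))\,K(x,y)^m\,dx\,dy.\tag{2}$$

The integrand of $\hat I_G$ can have enormous variance, because $K(x,x)\asymp N\nu$. The integral, however, depends on $K$ at two independent points. There $K$ is a sum of independent centered terms, with subexponential norm at most of order $D$. We can therefore smooth the functional at the scale $\sqrt{\tau D}$, which may be far below the pointwise noise level.

**Proposition 1.** *From $\hat g$ one can estimate:*

*(i) $\int\phi(g)$, for any 1-Lipschitz $\phi$, with mean error $\lesssim\sqrt{\tau D}$;*

*(ii) $\|g\|_r$, for any $r\ge1$, with mean error $\lesssim\sqrt{\tau D}$;*

*(iii) $\|g\|_r$, for even $r$, with mean error $\lesssim\big(\tau\sqrt{N\nu}+\tau N^{1/r}\nu^{1-1/r}\big)^{1/2}$.*

**Theorem 2.** *We have $\mathcal R_2\lesssim\varepsilon$, and $\mathcal R_r\lesssim\rho$ for $1\le r<2$. For every 1-Lipschitz $\phi$, the functional $\int\phi(f)$ can be estimated with mean error $\lesssim\rho$ uniformly on $\mathcal F_s$.*

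Let $\nu_{\mathcal H}$ be the truncation level of [9], the least $\nu$ with $\mu_\nu\le\sqrt{\nu L}/n$. We have $s\mu_\nu\le\varepsilon^2$ for $\nu\ge\nu_{\mathcal H}$, and $\nu\lesssim\sqrt{q\nu}$ for $\nu\lesssim q$. This gives the following consequence.

**Corollary 1.** *If $\nu_{\mathcal H}\lesssim q$, then $\mathcal R_r\asymp\varepsilon$ for all $1\le r\le2$.*

### 2.5 Special cases

Constants in this subsection may depend on the parameters of the eigenvalue sequence.

#### 2.5.1 Sobolev

Let $\mu_k\asymp k^{-2\alpha}$ with $\alpha>1/2$. For $s=p$,
$$\mathcal R_1\asymp\begin{cases}\sqrt p\,\big(np\log(en/p^{2\alpha})\big)^{-\frac{\alpha}{2\alpha+1}}&\text{if }p\le n^{1/(2\alpha)},\\[2pt]\sqrt p\,(n\sqrt p)^{-\frac{2\alpha}{4\alpha+1}}&\text{if }p\ge n^{1/(2\alpha)}.\end{cases}$$
The second line is the detection rate. Consistency is possible exactly when $n\gg p^{1/2+1/(4\alpha)}$. By comparison, $f$ has rate $\sqrt p\,n^{-\alpha/(2\alpha+1)}$ and needs $n\gg p^{1+1/(2\alpha)}$.

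For $s\le p^{1/2-c}$ with fixed $c>0$, and $1\le\log p\le n$, one has $\Lambda_1\asymp\Lambda_0+\nu/\log(e\nu)$. Hence
$$\mathcal R_1^2\asymp\frac{s\log p}{n}+s\Big(\frac{n}{\sqrt{\log p}}\Big)^{-\frac{4\alpha}{4\alpha+1}}+s\big(ns\log(ens)\big)^{-\frac{2\alpha}{2\alpha+1}}.$$
Here the transition is at $s=n^{1/(4\alpha+1)}$, up to logarithms.

#### 2.5.2 Finite dimension

If $\mu_k=\mathbf 1\{k\le d\}$, then $\mathcal R_1^2\asymp s\wedge\Lambda_1(d)/n$. For $s=p$, $\Lambda_1(d)\asymp\sqrt{pd}+d/\log(e+d/p)$, which joins the order $d/\log d$ of [2] to the detection order $\sqrt{pd}$. The cube root is visible in the window $p=s^2\le d\le s^2\log^3s$, where $\Lambda_1(d)\asymp(sd)^{2/3}$.

#### 2.5.3 Exponential decay

If $\mu_k\asymp e^{-ck^\gamma}$ and $s=p$, the finite-dimensional formula holds with $d\asymp\log^{1/\gamma}(enp)$. Polylogarithmically many components already close the gap between $r=1$ and $r=2$.

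## 3 Higher norms

For $r>2$, narrow spikes in the RKHS ball contribute to the rate. Let $\zeta=\varepsilon$ for even $r$ and $\zeta=\rho$ otherwise. Define
$$H_\nu=\nu\Big(\mu_\nu\wedge\frac1n\Big),\qquad\omega^r=\max_{\nu\ge1}H_\nu^{r/2-1}(s\mu_\nu\wedge\zeta^2),\qquad\mathcal L=\log(enp).$$

**Theorem 3.** *Let $r>2$, and suppose $\mu_k\le Ak^{-1-\gamma}$ for some $A,\gamma>0$. With constants depending on $r,A,\gamma$,*
$$\zeta+\mathcal L^{-2}\omega\lesssim\mathcal R_r\lesssim\zeta+\mathcal L^2\omega.$$

In the Sobolev case with $s=p$, this gives $\mathcal R_r=\sqrt{p/n}\,(n/p^{2\alpha})^{e_r}$ up to logarithms, with the following exponents.

| Regime | $e_r$ |
|---|---|
| $p\ge n^{1/(2\alpha)}$, every $r\ge1$ | $1/(8\alpha+2)$ |
| $p\le n^{1/(2\alpha)}$, even $r\le4\alpha+2$ | $(1-1/r)/(4\alpha+1)$ |
| $p\le n^{1/(2\alpha)}$, non-even $r\le4\alpha+2$ | $1/(4\alpha+2)$ |
| $p\le n^{1/(2\alpha)}$, $r\ge4\alpha+2$ | $(1/2-1/r)/(2\alpha)$ |

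If $p\ge n^{1/(2\alpha)+c}$ for a fixed $c>0$, then $\mathcal L^2\omega\lesssim\varepsilon$. In that range $\mathcal R_r\asymp\varepsilon$ for every finite $r\ge1$, with no logarithmic gap.

## 4 The distribution of the regression function

Let $Q_f$ be the law of $f(U)$ for $U$ uniform on $[0,1]^p$, and let $W_1$ be the 1-Wasserstein distance. An estimate of $Q_f$ in $W_1$ controls all Lipschitz integral functionals simultaneously, as well as the quantile function in $L_1$. Put $\Lambda_2(\nu)=\Lambda_0(\nu)+\nu\log(ens)$.

**Theorem 4.** *For every eigenvalue sequence,*
$$\rho\lesssim\inf_{\hat Q}\sup_{f\in\mathcal F_s}E_fW_1(\hat Q,Q_f)\lesssim\Gamma[\Lambda_2]^{1/2}\lesssim\rho\log(ens).$$
*If $\nu_{\mathcal H}\log^2(ens)\lesssim q$, this minimax risk is of order $\varepsilon$.*

## 5 Discussion

### 5.1 Random design

The gain does not depend on white noise or on Gaussian errors.

**Proposition 2.** *Let $s=p$. Let $(U_i,Y_i)_{i\le n}$ be i.i.d., with $U_i$ uniform on $[0,1]^p$, $E(Y_i\mid U_i)=f(U_i)$ for some $f\in\mathcal F_p$, and $E(Y_i^2\mid U_i)\le1$. Then the upper bounds of Theorems 2 and 4 remain valid.*

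In particular, the Bayes error of a centered additive model for labels $\pm1$ with Sobolev components can be estimated consistently from $n\gg p^{1/2+1/(4\alpha)}$ labels. This can be fewer than one label per covariate. We do not claim matching lower bounds in this model.

### 5.2 Future directions

The upper bounds in Theorems 2 and 4 use only that the $\psi_k$ are centered and orthonormal, with $\sum_{k\le\nu}\psi_k^2\lesssim\nu$. The lower bound $\rho$ uses localized functions in their span, and the rate for other eigenfunctions remains open. So do the logarithmic factors in Theorems 3 and 4, adaptation to $s$ and $(\mu_k)$, and dependent covariates.

## 6 Proofs

We use Rosenthal's inequality [17]: for independent centered $Y_j$ and $r\ge2$,
$$\Big\|\sum_jY_j\Big\|_r\lesssim\Big\|\sum_jY_j\Big\|_2+\Big(\sum_j\|Y_j\|_r^r\Big)^{1/r}.$$

### 6.1 Minimax upper bounds

**Proof of Lemma 2.** For $t\ge\log2$, put $h=2\sqrt{\nu t}+2t$ and
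$$J_t=\Big\{j:\tau^{-1}\sum_{k\le\nu}(X'_{k,j})^2\ge\nu+h\Big\}.$$
Since $P(\chi^2_\nu\ge\nu+h)\le e^{-t}$ [10], we have $E|J_t|\le s+pe^{-t}$.

Let $z=\tau^{-1}\sum_{k\le\nu}\theta_{k,j}^2$. If $z\ge2h$, Chebyshev's inequality gives $zP(j\notin J_t)\le4(2\nu+4z)/z\lesssim h$. The bound $zP(j\notin J_t)\lesssim h$ is trivial for $z<2h$. Thus, for $J=J_t$,
$$E\|f-\Pi f\|_2^2\lesssim s\mu_{\nu+1}+s(\sqrt{\nu t}+t)/n.\tag{3}$$

(a) If $s^2\ge p$, take $J=[p]$ and use $p\lesssim q$. Otherwise take $J=J_L$, for which $E|J|\le2s^2\lesssim q$, and apply (3).

(b) Concavity of the logarithm gives $D(N)\le D(\bar N)(1\vee\sqrt{N/\bar N})$. Hence $ED(N)\le2D(\bar N)$ whenever $EN\le\bar N$. Put $y=(\nu/s^2)^{1/3}$.

If $y\le\log(e+\nu/p)$, use rule (a). Then $ED\lesssim\sqrt{q\nu}+\nu/\log(e+\nu/q)$. This suffices, because $q\le p$ and $\ell(\nu)\le2\log(e+\nu/p)$.

Otherwise $1<y\le\nu$, $s^2<\nu$ and $\ell(\nu)\le2y$. Take $J=J_{L+y}$. As $sy\le s\sqrt{\nu y}=\nu/y$, (3) gives the required approximation error. Moreover $EN\le1+s+s^2e^{-y}\le3(s\vee\nu e^{-y})$, so
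$$ED\lesssim\frac{\nu}{\log(e+\nu/s)\wedge y}\le\frac{2\nu}{\ell(\nu)}.\qquad\square$$

**Proof of Lemma 3.** Expand $G$ about $g(x)$. The term $\xi_m(x)=E_Z(\xi(x)+iZ\sqrt{\tau K(x,x)})^m$ is the $m$th Hermite polynomial of $\xi(x)$. Thus
$$E\,\xi_m(x)\xi_{m'}(y)=\mathbf 1\{m=m'\}\,m!\,(\tau K(x,y))^m.$$
As $g$ and $K$ are bounded, the series $\hat I_G=\sum_{m\ge0}\frac1{m!}\int G^{(m)}(g)\,\xi_m$ converges in $L^2$. Its terms are orthogonal, which gives both claims. $\square$

**Proof of Proposition 1.** For independent uniform arguments, $\kappa$ is centered, has variance $\nu$, and is bounded by $2\nu$. Using $e^z-1-z\le(e^z-1)^2/2$ for $z\ge0$,
$$\iint e^{\pm\kappa/D}\le1+\frac{e^{2\nu/D}-1-2\nu/D}{4\nu}\le1+\frac1{8N}.$$
By independence of the coordinates, $\iint e^{|K|/D}\le2e^{1/8}\le e$. Since $z^a\le(a/e)^ae^z$,
$$\|K\|_a\le aD\qquad(a\ge1).\tag{4}$$

Let $\phi(u)=|u|^r$, or let $\phi$ be 1-Lipschitz and $r=1$. Put $b^2=8er\tau D$ and $G(u)=E\phi(u+bV)$. For $m\ge1$, (1) gives
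$$|G^{(m)}(u)|=b^{1-m}\Big|\int\phi'(u+bv)w^{(m-1)}(v)\,dv\Big|\lesssim2^mb^{1-m}(|u|+b)^{r-1}.$$
So $G$ extends to an admissible function. Apply Hölder's inequality in (2) with exponents $r/(r-1)$ and $r$. By (4), $\|K\|_{mr}^m\le m!(erD)^m$, and therefore
$$\operatorname{Var}\hat I_G\lesssim b^2(\|g\|_r+b)^{2r-2}\sum_{m\ge1}\Big(\frac{4er\tau D}{b^2}\Big)^m=b^2(\|g\|_r+b)^{2r-2}.$$
In the Lipschitz case $|G-\phi|\lesssim b$, which proves (i).

For (ii), let $I=\int G(g)=E|g(U)+bV|^r$. Minkowski's inequality gives $|I^{1/r}-\|g\|_r|\lesssim b$. Symmetry of $V$ and convexity give $I^{1/r}\gtrsim\|g\|_r+b$. The claim follows from
$$\big|(\hat I_G)_+^{1/r}-I^{1/r}\big|\le\frac{|\hat I_G-I|}{I^{1-1/r}}\wedge|\hat I_G-I|^{1/r}.\tag{5}$$

For (iii), take $G(u)=u^r$ and $b^2=\tau\|K\|_r$. Hölder's inequality in (2) gives $\operatorname{Var}\hat I_G\lesssim\sum_{m=1}^r\|g\|_r^{2(r-m)}b^{2m}$. Use the first bound in (5) if $\|g\|_r\ge b$, and the second otherwise. The mean error is $\lesssim b$. Finally, Rosenthal's inequality gives $\|K\|_r\lesssim\sqrt{N\nu}+(N\nu^{r-1})^{1/r}$. $\square$

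**Proof of Theorem 2.** Each functional is 1-Lipschitz with respect to $\|\cdot\|_2$. Take $\Lambda=\Lambda_0$ for $r=2$ and $\Lambda=\Lambda_1$ otherwise, and put $\nu=\nu_\Lambda$. If $\nu=0$, then $\|f\|_2^2\le s\le\Gamma[\Lambda]$, and we report the value of the functional at zero. Otherwise combine Lemma 1 with Lemma 2(a) and Proposition 1(iii) for $r=2$. In the remaining cases combine it with Lemma 2(b) and Proposition 1(i) or (ii). $\square$

### 6.2 Minimax lower bounds

We use the method of two fuzzy hypotheses [19]. Suppose two priors give mass at least $1-\eta_\pm$ to $\{f\in\mathcal F_s:\|f\|_r\in I_\pm\}$, and let $\mathrm{TV}$ be the total variation distance between the resulting laws of the data. Then
$$\mathcal R_r\ge\tfrac14\operatorname{dist}(I_+,I_-)\,(1-\eta_+-\eta_--\mathrm{TV}).\tag{6}$$

#### 6.2.1 Sign priors

Let $e_1,\dots,e_M$ be orthonormal in $\operatorname{span}(\psi_1,\dots,\psi_\nu)$. For an integer $1\le m\le M$, fix $m$ disjoint blocks of $\lfloor M/m\rfloor$ indices. Draw $S$ uniformly among subsets of $[p]$ of size $s$. Independently for each $j\in S$ and each block, draw a uniform index $i$ in the block and a uniform sign, and add $\pm zn^{-1/2}e_i(x_j)$ to $f$.

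**Lemma 4.** *Suppose $mz^2\le n\mu_\nu$ and*
$$\lambda:=m\log\Big(1+\frac{\cosh(z^2)-1}{\lfloor M/m\rfloor}\Big)\le\frac L{10}.$$
*Then $f\in\mathcal F_s$, and the law of the data is within $1/6$ in total variation of its law under $f=0$.*

*Proof.* Membership is clear. For independent draws $f,f'$, the Ingster–Suslina identity and the hypergeometric moment bound (see [9]) give
$$1+\chi^2=Ee^{n\langle f,f'\rangle}=Ee^{\lambda|S\cap S'|}\le\Big(1+\frac sp(e^\lambda-1)\Big)^s.$$
As $e^\lambda-1\le p/(10s^2)$, this is at most $e^{1/10}$. Now use $\mathrm{TV}\le\sqrt{\chi^2}/2$. $\square$

**Proof of Theorem 1, first claim.** Take $m=M=\nu$ and $e_i=\psi_i$. Let $K$ be the kernel with $J=S$. Khintchine's inequality in $L_1$, with constant $2^{-1/2}$ [18], and the bound $K(x,x)\le2s\nu$ give
$$E(\|f\|_1\mid S)\ge\frac{z}{\sqrt{2n}}\int\sqrt{K(x,x)}\,dx\ge\frac z2\sqrt{\frac{s\nu}n}=\frac{\|f\|_2}2.$$
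Since $\|f\|_1\le\|f\|_2$, we have $\|f\|_r\ge\|f\|_1\ge\|f\|_2/4$ with probability at least $1/3$. By (6), $\mathcal R_r^2\gtrsim s\nu z^2/n$ whenever Lemma 4 applies.

It applies with $z^2=(n\mu_\nu\wedge\sqrt{\nu L})/(10\nu)$, because $\log\cosh t\le t^2/2$. It also applies with $\nu=1$ and $z^2=(n\wedge L)/10$, because $\log\cosh t\le t$. Together these give $\mathcal R_r\gtrsim\varepsilon$. $\square$

#### 6.2.2 Compound Poisson priors

Let $\nu\ge12$ and $M=\lfloor\nu/3\rfloor$. The Meyer wavelet $\Psi$ [13] is a real Schwartz function with orthonormal integer translates, and $\int\Psi(t)e^{-2\pi i\xi t}dt$ vanishes unless $\frac13\le|\xi|\le\frac43$. Put
$$c_i(t)=\sum_{l\in\mathbb Z}\Psi(M(t+l)-i),\qquad i\in[M].$$
The functions $\sqrt M\,c_i$ are orthonormal and lie in $\operatorname{span}(\psi_1,\dots,\psi_\nu)$. Moreover,
$$\sup_t\sum_i|c_i(t)|^a\le C_a\quad(a>0),\qquad\|c_i\|_1\lesssim\frac1M,\qquad B_r:=\sum_i\|c_i\|_r^r\asymp1.\tag{7}$$
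The upper bounds follow from the decay of $\Psi$. The lower bound on $B_r$ then follows from $B_2=1$ and Hölder's inequality.

Fix $\delta,\beta\in(0,\frac12]$ and $b>0$ with
$$(1+\sigma^2)\delta b^2\le s\mu_\nu,\qquad nb^2\le M\beta^2,\tag{8}$$
and put $m=\delta M/s$. Let $\pi_\pm$ be the symmetric law with density
$$\frac{\delta}{2s}(1\pm\cos2u)\,w(u)\,e^{-\beta^2u^2}$$
on $\mathbb R\setminus\{0\}$ and its remaining mass at zero. Draw $u_{ij}$ independently from $\pi_\pm$. The support $S$ is either *fixed*, $S=[s]$, or *hidden*, in which case it contains each $j$ independently with probability $s/(2p)$. Let
$$F(x)=\sum_{j\in S}\sum_{i\le M}u_{ij}c_i(x_j).$$
Call column $j$ *heavy* if $\sum_iu_{ij}^2>(1+\sigma^2)m$. Let $f$ be $bF$ with its heavy columns deleted. By (8), $f\in\mathcal F_s$ whenever $|S|\le s$.

For $t\in[0,1]$ and $z\ge0$ we have $(e^{tz}-1)e^{-z}\le tz$. This and Markov's inequality give
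$$Ee^{t\beta^2u^2}\le1+t\beta^2\sigma^2\delta/s,\qquad P(j\text{ is heavy})\le e^{-\beta^2m}.\tag{9}$$

**Lemma 5.** *Let $r\ge1$ be non-even. There are constants $\delta_0,\beta_0,C_1>0$ with the following property. Suppose $\delta\le\delta_0$, $\beta\le\beta_0$, $\beta^2m\ge C_1$, and, for hidden support, $s\ge C_1$. Then there are intervals $I_\pm$ at distance $\gtrsim\delta^{1/r}b$ such that, under the respective priors, $f\in\mathcal F_s$ and $\|f\|_r\in I_\pm$ with probability at least $0.9$.*

*Proof.* Condition on $S$, with $|S|\le s$.

*Mean.* For fixed $x$, enumerate the independent summands of $F(x)$ as $Y_1,Y_2,\dots$. For every $a>0$,
$$\sum_kE|Y_k|^a\le C_a\delta,\qquad E\Big(\sum_k|Y_k|\Big)^a\le C_a\delta.\tag{10}$$
The first bound follows from (7). The second follows by subadditivity for $a\le1$, by expansion for integer $a$, and from $z^a\le z+z^{\lceil a\rceil}$ otherwise. Apply the inequality
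$$\big||y+y'|^r-|y|^r-|y'|^r\big|\lesssim|y|^{r-1/2}|y'|^{1/2}+|y|^{1/2}|y'|^{r-1/2}$$
to successive partial sums. Independence and (10) give $E|F(x)|^r=\sum_kE|Y_k|^r+O(\delta^2)$. Therefore
$$E\|F\|_r^r=\delta\frac{|S|}sB_ra_\pm+O(\delta^2),\qquad a_\pm=\frac12\int|u|^r(1\pm\cos2u)w(u)e^{-\beta^2u^2}du.$$

Put $v(u)=w(u)\cos2u$. As $\beta\to0$, $a_+-a_-\to\int|u|^rv(u)\,du$. The Fourier transform $\hat v$ is nonnegative, nonzero, and supported in $1\le|t|\le3$. Away from the origin, the transform of $|u|^r$ is a nonzero multiple of $\sin(\pi r/2)|t|^{-1-r}$. By Parseval's formula the limit is nonzero. So $|a_+-a_-|\gtrsim1$ for small $\beta_0$, while $a_\pm\lesssim1$.

*Variance.* Let $F_{ij}$ be $F$ with $u_{ij}$ set to zero. Then
$$\big|\|F\|_r^r-\|F_{ij}\|_r^r\big|\lesssim\int|c_i(x_j)|\,|u_{ij}|\,\big(|F_{ij}(x)|+|u_{ij}|\big)^{r-1}dx.$$
By Minkowski's inequality, independence, (7) and (10), the second moment of the right side is $\lesssim\delta/(sM^2)$. The Efron–Stein inequality gives $\operatorname{Var}\|F\|_r^r\lesssim\delta/M\le\delta^2/m$.

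*Deletion.* Let $\Delta(x)$ be the sum of $|u_{ij}c_i(x_j)|$ over all $i$ and all heavy $j\in S$. Since $E(\sum_i|u_{ij}|)^2\lesssim m^2$, Cauchy–Schwarz with (7) and (9) gives $E\int\Delta\lesssim\delta e^{-\beta^2m/2}$. By (10), $E\int\Delta^{2r-1}\lesssim\delta$. Hence
$$E\|f/b-F\|_r^r\le E\int\Delta^r\lesssim\delta e^{-\beta^2m/4}.$$

Let $\vartheta=1$ for fixed support and $\vartheta=\frac12$ for hidden support. In the latter case $|S|/s$ has mean $\frac12$ and variance at most $1/s$. Taking $\delta_0$ small and $C_1$ large, with probability at least $0.9$ we have $|S|\le s$, and $\|f\|_r/(\delta^{1/r}b)$ is within any prescribed constant of $(\vartheta B_ra_\pm)^{1/r}$. These two values differ by $\gtrsim1$. $\square$

**Lemma 6.** *Put $\Xi=\sigma^4\beta^4\nu/s^2$. The laws of the data under the two priors satisfy*
$$\mathrm{TV}\le2se^{-\beta^2m}+\sqrt m\,e^{-1/(8\beta^2)}\qquad\text{for fixed support},$$
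$$\mathrm{TV}^2\lesssim\frac\nu p\,e^{2\Xi}\big(e^{-1/(4\beta^2)}+e^{-\beta^2m}\big)\qquad\text{for hidden support}.$$

*Proof.* Only the coordinates along $\sqrt M\,c_i(x_j)$ are informative. After standardization, a bump coefficient $u$ is observed as $N(b\sqrt{n/M}\,u,1)$. By (8) this can be simulated from $N(\beta u,1)$, so we work with the latter.

Norms in this proof are in $L^2$ of the standard Gaussian measure. Let $h_\pm\ge\frac12$ be the likelihood ratio of one coordinate under $\pi_\pm$, and put $d=h_+-h_-$. Let $(Z,Z')$ be centered Gaussian with variances $2$ and covariance $-1$. Then
$$\|d\|^2=\frac{\delta^2}{s^2}\iint(e^{\beta^2uu'}-1)e^{-\beta^2(u^2+u'^2)}v(u)v(u')\,du\,du'\le\frac{\delta^2}{s^2}E\,\hat v(\beta Z)\hat v(\beta Z').$$
Here we dropped the term $-1$, which contributes minus a square, and used $e^{-\beta^2(u^2+u'^2-uu')}=Ee^{i\beta(uZ+u'Z')}$. Since $|\hat v|\le1$ and $\hat v$ vanishes on $[-1,1]$,
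$$\|d\|^2\le(\delta/s)^2e^{-1/(4\beta^2)}.\tag{11}$$

For fixed support and without deletion, Pinsker's inequality and $\mathrm{KL}\le\chi^2$ in each coordinate give $\mathrm{TV}^2\le sM\|d\|^2$. By (9), deletion changes each law by at most $se^{-\beta^2m}$. This proves the first bound.

For hidden support, let $u,u'$ be independent with the same law, $\pi_+$ or $\pi_-$. From $\cosh z-1\le z^2e^{|z|}$,
$$\lambda:=E\,e^{\beta^2(u^2+u'^2)/2}\big(\cosh(\beta^2uu')-1\big)\le\Xi/M.$$
In particular $h_t=h_-+td$ satisfies $\|h_t\|^2-1=\|h_t-1\|^2\le\Xi/M$ for $t\in[0,1]$. Since $\langle d,h_t\rangle=\langle d,h_t-1\rangle$,
$$\Big\|\frac{\partial}{\partial t}h_t^{\otimes M}\Big\|^2=M\|d\|^2\|h_t\|^{2M-2}+M(M-1)\langle d,h_t\rangle^2\|h_t\|^{2M-4}\le M\|d\|^2e^{2\Xi}.$$
Integrating over $t$ and using (11),
$$\|h_+^{\otimes M}-h_-^{\otimes M}\|^2\le\nu s^{-2}e^{2\Xi-1/(4\beta^2)}.\tag{12}$$

Let $\tilde h_\pm$ be the likelihood ratio of a column in $S$ after deletion. Let $\mathbf u,\mathbf u'$ be independent columns. By sign symmetry,
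$$\|h_\pm^{\otimes M}-\tilde h_\pm\|^2=E\,\mathbf 1\{\mathbf u,\mathbf u'\text{ heavy}\}\Big(\prod_i\cosh(\beta^2u_iu_i')-1\Big).$$
Bound the indicator by $\exp\{\frac{\beta^2}2(|\mathbf u|^2+|\mathbf u'|^2)-\beta^2(1+\sigma^2)m\}$. With $a=(Ee^{\beta^2u^2/2})^2\ge1$, (9) gives $a^M\le e^{\beta^2\sigma^2m}$. Hence
$$\|h_\pm^{\otimes M}-\tilde h_\pm\|^2\le e^{-\beta^2(1+\sigma^2)m}\big((a+\lambda)^M-a^M\big)\le\Xi\,e^{\Xi-\beta^2m}.\tag{13}$$

The $p$ columns are independent, with likelihood ratios $1+\frac s{2p}(\tilde h_\pm-1)\ge\frac12$. As before, $\mathrm{TV}^2\le\frac{s^2}{4p}\|\tilde h_+-\tilde h_-\|^2$. Now use (12) and (13). $\square$

**Proof of Theorem 1, second claim.** Fix $\nu$, and write $\ell=\ell(\nu)$ and $y=(\nu/s^2)^{1/3}$. We must show $\mathcal R_r^2\gtrsim s\mu_\nu\wedge\nu/(n\ell)$. Below, a small constant $c$ is chosen first and a large constant $C_0$ second.

If $\nu\le C_0s$, then $\nu\lesssim\sqrt{q\nu}$ and the first claim suffices. Otherwise take
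$$\delta=\delta_0,\qquad\beta^2=c/\ell,\qquad b^2=c'\Big(s\mu_\nu\wedge\frac{\nu}{n\ell}\Big),$$
with $c'$ small enough for (8). Since $m\asymp\nu/s$ and $\ell\le\log(e+\nu/s)$, we have $\beta^2m\ge\sqrt{\nu/s}$ for large $C_0$.

*Case 1: $y\ge\log(e+\nu/s)$.* Use fixed support. Here $\ell=\log(e+\nu/s)$, $s\le\nu/s$ and $m\le e^\ell$. Thus
$$\mathrm{TV}\le2(\nu/s)e^{-\sqrt{\nu/s}}+e^{\ell/2-\ell/(8c)}\le\tfrac12.$$

*Case 2: $y<\log(e+\nu/s)$.* Use hidden support. The relation $\nu/s=sy^3$ forces $s\ge C_1$ for large $C_0$. Also $\ell\ge y\vee\log(e+\nu/p)$. Hence $\nu/p\le e^\ell$ and $\Xi=\sigma^4c^2y^3/\ell^2\le\ell/2$. Therefore
$$\mathrm{TV}^2\lesssim e^{2\ell-\ell/(4c)}+(e+\nu/s)^2e^{-\sqrt{\nu/s}},$$
and again $\mathrm{TV}\le\frac12$.

In both cases, Lemma 5 and (6) give $\mathcal R_r\gtrsim b$. $\square$

### 6.3 Higher norms

Let $\Lambda=\Lambda_0$ for even $r$ and $\Lambda=\Lambda_1$ otherwise, so that $\zeta^2=\Gamma[\Lambda]$. Note that $\zeta^2\gtrsim1/n$.

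**Proof of Theorem 3, upper bound.** Take $\nu=\nu_\Lambda$. Choose $J$ by Lemma 2(a) for even $r$ and by Lemma 2(b) otherwise, with $\Pi=0$ if $\nu=0$. Then $E\|f-\Pi f\|_2^2\lesssim\zeta^2$. We handle spikes outside the range of $\Pi$ with a pilot estimate under sup-norm constraints, in the spirit of [14].

Choose a power of two $k_*\le(enp)^C$ with $\sum_{k\ge k_*}\mu_k\le(np)^{-2}$. Call $\tilde f\in\mathcal F_s$ feasible if its coefficients satisfy
$$\Big\|\sum_{i\le k}(X'_{i,j}-\tilde\theta_{i,j})\psi_i\Big\|_\infty\le C'\sqrt{k\mathcal L/n}\qquad\text{for all }j\le p,\ k\le k_*.$$
The sup norm of a trigonometric polynomial of degree at most $k$ is at most twice its maximum modulus on $13k$ equispaced points. So a Gaussian union bound shows that, for large $C'$, $f$ is feasible with probability at least $1-(np)^{-2}$.

Let $\tilde f$ minimize $\|\tilde f-\Pi\tilde f\|_2$ over the compact feasible set, with $\tilde f=0$ if that set is empty. Put
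$$g=\Pi f+(I-\Pi)\tilde f,\qquad h=f-g=(I-\Pi)(f-\tilde f).$$
Always $\|h\|_\infty\lesssim s$, so the event that $f$ is infeasible contributes $O(1/n)$ to $E\|h\|_r$.

If $f$ is feasible, then $\|h\|_2\le2\|f-\Pi f\|_2$. For $2^l<k_*$, let $h_{j,l}$ be the part of the $j$th component of $h$ with indices in $[2^l,2^{l+1})$. It is a difference of two partial sums of $f_j-\tilde f_j$. Feasibility and the ellipsoid constraint give
$$\|h_{j,l}\|_\infty^2\lesssim\mathcal LH_{2^l},\qquad\sum_j\|h_{j,l}\|_2^2\le4s\mu_{2^l}\wedge\|h\|_2^2.$$
The indices $k\ge k_*$ contribute $O(1/n)$ in sup norm. By the inequalities of Rosenthal and Minkowski,
$$\|h\|_r\lesssim\|h\|_2+\frac1n+\sum_{2^l<k_*}(\mathcal LH_{2^l})^{1/2-1/r}\big(s\mu_{2^l}\wedge\|h\|_2^2\big)^{1/r}.$$
There are $O(\mathcal L)$ terms, so Jensen's inequality gives $E\|h\|_r\lesssim\zeta+\mathcal L^2\omega$.

It remains to estimate $\|g\|_r$. If $\nu=0$, it is known. Otherwise, given $X'$, the copy $X''$ provides $g+\xi$. For non-even $r$, Proposition 1(ii) gives error $\lesssim\rho$. For even $r$, Proposition 1(iii) and $EN\lesssim q$ give error at most a constant times
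$$\Big(\frac{\sqrt{q\nu}}n\Big)^{1/2}+\Big\{\Big(\frac\nu n\Big)^{r/2-1}\frac{\sqrt{q\nu}}n\Big\}^{1/r}.$$
By Lemma 1, $\sqrt{q\nu}/n\le s\mu_\nu\wedge\varepsilon^2$. If $\nu\le q$, both terms are at most $\varepsilon$. If $\nu>q$, then $s\mu_\nu\ge q/n\gtrsim s/n$. So $H_\nu\asymp\nu/n$, and the second term is $\lesssim\omega$. $\square$

**Proof of Theorem 3, lower bound.** Theorem 1 gives $\mathcal R_r\gtrsim\zeta$. Let $\nu$ attain the maximum defining $\omega$. If $\nu\le12s$, then $H_\nu\lesssim s\mu_\nu\wedge\sqrt{q\nu}/n\le\zeta^2$, so $\omega\lesssim\zeta$. We may therefore assume $\nu>12s$, which implies $\sqrt{q\nu}\ge s$.

Let $\nu_\circ$ attain $\Gamma[\Lambda]$. Then $s\mu_{\nu_\circ}\ge\zeta^2\ge s(\mu_\nu\wedge1/n)$. Replacing $\nu$ by $\nu\vee\nu_\circ$ thus does not decrease the objective, and we may assume $\nu\ge\nu_\circ$. Define
$$\omega_0^r=H_\nu^{r/2-1}\Big(s\mu_\nu\wedge\frac{\sqrt{q\nu}}n\Big),\qquad\omega_1^r=H_\nu^{r/2-1}\Big(s\mu_\nu\wedge\frac\nu n\Big).$$
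Since $\zeta^2\le\Lambda(\nu_\circ)/n$ and $L\le\mathcal L$,
$$\omega^r\lesssim\mathcal L^{1/2}\omega_0^r+\omega_1^r\,\mathbf 1\{r\text{ is not even}\}.\tag{14}$$

Apply Lemma 4 with $M=\lfloor\nu/3\rfloor$, $e_i=\sqrt M\,c_i$, and
$$z^2=c(1\wedge n\mu_\nu),\qquad m=\big\lfloor(1\vee n\mu_\nu)\wedge\sqrt{\nu L}\wedge M\big\rfloor\ge1.$$
Its conditions hold for small $c$, since $\lambda\lesssim m^2z^4/M\lesssim c^2L$. The map $f\mapsto(\langle f,e_i(x_j)\rangle)_{i,j}$ has norm at most $1$ from $L_2$ to $\ell_2$. By (7), it has norm $\lesssim M^{-1/2}$ from $L_\infty$ to $\ell_\infty$. The Riesz–Thorin theorem therefore gives, for every draw,
$$\|f\|_r^r\gtrsim M^{r/2-1}sm(z^2/n)^{r/2}\gtrsim\mathcal L^{-1/2}\omega_0^r.$$
By (6), $\mathcal R_r^r\gtrsim\mathcal L^{-1/2}\omega_0^r$. With (14), this settles even $r$. It also settles the case $(\nu/s)\wedge n\mu_\nu\le C_2\mathcal L^2$, in which $\omega_1^r\lesssim\mathcal L^2\omega_0^r$.

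In the remaining case, $H_\nu=\nu/n$. Use the priors of Section 6.2.2 with fixed support and
$$\beta^2=c/\mathcal L,\qquad b^2=M\beta^2/n,\qquad\delta=\delta_0(1\wedge sn\mu_\nu/\nu).$$
Then (8) holds for small $c$, and $C_2\mathcal L^2\lesssim m\le n$. For small $c$ and then large $C_2$, Lemma 5 applies and Lemma 6 gives $\mathrm{TV}\le\frac12$. Thus $\mathcal R_r^r\gtrsim\delta b^r\asymp\mathcal L^{-r/2}\omega_1^r$, and (14) completes the proof. $\square$

### 6.4 The distribution of the regression function

Put $\eta=1/(2\log(ens))\le\frac12$ and $\lambda^{-1}=\sqrt{N\nu}+8\nu\log(ens)$.

**Lemma 7.** *For every $h\ge0$ on $[0,1]^p$,*
$$\iint h(x)h(y)e^{\lambda|K(x,y)|}\,dx\,dy\le2e^4\|h\|_{1/(1-\eta)}^2.$$

*Proof.* Let $a=e^{\pm\lambda\kappa}-1$. Since $|\lambda\kappa|\le\eta/2$, we have $|a|\le\eta$. Since $\kappa$ is centered in each argument, $0\le\int a(t,t')\,dt'\le2\nu\lambda^2\le2/N$. For probability densities $h_1,h_2$ on $[0,1]$, expansion about the constant $1$ gives
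$$\iint h_1(t)h_2(t')(1+a)\le1+\frac4N+\eta\|h_1-1\|_1\|h_2-1\|_1.$$
By Pinsker's inequality, the last term is at most $\eta\sum_i\int h_i\log h_i$. By Jensen's inequality, $\eta\int h_i\log h_i\le\log\|h_i\|_{1/(1-\eta)}$. Thus
$$\iint h_1(t)h_2(t')e^{\pm\lambda\kappa(t,t')}\le e^{4/N}\|h_1\|_{1/(1-\eta)}\|h_2\|_{1/(1-\eta)}.$$
By homogeneity this holds for all $h_1,h_2\ge0$. Apply it one coordinate at a time, as in the usual induction for two-function hypercontractivity [15]. Coordinates outside $J$ contribute a factor $1$. Finally use $e^{|z|}\le e^z+e^{-z}$. $\square$

**Proof of Theorem 4.** The lower bound follows from Theorem 1, because $Q\mapsto\int|u|\,dQ$ is 1-Lipschitz in $W_1$.

For the upper bound, take $\nu=\nu_{\Lambda_2}$. If $\nu=0$, report the point mass at zero. Otherwise choose $J$ by Lemma 2(a) and condition on $X'$. Put $g=\Pi f$ and $b^2=4\tau/\lambda\ge1/n$.

Let $G_t(u)=P(u+bV\le t)$. Then $\hat\Phi(t)=\hat I_{G_t}$ is unbiased for the distribution function $\Phi$ of $g(U)+bV$. By (1), for $m\ge1$,
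$$|G_{bz}^{(m)}(g(x))|\lesssim(2/b)^mh_z(x),\qquad h_z(x)=(1+|z-g(x)/b|)^{-4}\le1.$$
Put $\varphi(z)=\int h_z$. By (2) and Lemma 7,
$$\operatorname{Var}\hat\Phi(bz)\lesssim\iint h_z(x)h_z(y)e^{\lambda|K|}\lesssim\varphi(z)^{2(1-\eta)}.$$
We have $\int\varphi\le1$ and $\int(1+z^2)\varphi\lesssim1+\|g\|_2^2/b^2\lesssim ns$. Hölder's inequality gives
$$\int\varphi^{1-\eta}\le\Big(\int\varphi\Big)^{1-2\eta}\Big(\int(1+z^2)\varphi\Big)^\eta\Big(\int\frac{dz}{1+z^2}\Big)^\eta\lesssim1.$$
Therefore $E\int|\hat\Phi-\Phi|\lesssim b$.

Recall that $W_1$ is the $L_1$ distance between distribution functions. From a countable $W_1$-dense family, choose $\hat Q$ whose distribution function minimizes the $L_1$ distance to $\hat\Phi$ up to $b$. Then
$$W_1(\hat Q,Q_f)\le2\int|\hat\Phi-\Phi|+b+bE|V|+\|f-g\|_2.$$
By Lemmas 1 and 2(a), the expectation is $\lesssim\Gamma[\Lambda_2]^{1/2}$.

The maximum defining $\Gamma[\Lambda_2]$ is attained at some $\nu\le ns$, where $\ell(\nu)\lesssim\log(ens)$. Hence $\Gamma[\Lambda_2]\lesssim\rho^2\log^2(ens)$. The last assertion follows as in Corollary 1. $\square$

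### 6.5 Random design

**Proof of Proposition 2.** For $s=p$, the choice $J=[p]$ satisfies both parts of Lemma 2. The proofs above use $\hat I_G$ only through its mean and the upper bound (2) on its variance. It therefore suffices to construct a substitute with these two properties.

Draw $n'\sim\mathrm{Poisson}(n/2)$ and use $n'$ observations. If $n'>n$, report the answer for $f=0$. Since $|f|\le1$, this adds at most $e^{-n/6}\lesssim\varepsilon$ to the risk. With $\tau=2/n$, define the following combination of $U$-statistics of the type used in [11]:
$$\hat I_G=\int\sum_{A\subset[n']}G^{(|A|)}(0)\prod_{i\in A}\tau Y_iK(U_i,x)\,dx.$$
By the factorial moment formula for Poisson processes, the sum of the products over $|A|=m$ has mean $g(x)^m/m!$, where $g=\Pi f$. So $E\hat I_G=\int G(g)$.

In the second moment, group the pairs $(A,A')$ by $m=|A\cap A'|$. The same formula yields (2) with $K$ replaced by
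$$\tilde K(x,y)=E\,Y^2K(U,x)K(U,y).$$
All series converge absolutely because $G$ is admissible. Since $E(Y^2\mid U)\le1$, we have $0\preceq\tilde K\preceq K$ as kernels. The Schur product theorem gives $\tilde K^m\preceq K^m$ for the pointwise powers. Hence the variance is at most the right side of (2). $\square$
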